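\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Rogers--Ramanujan isomorphisms of every rank]
{Cylindric Partitions and Rogers--Ramanujan Isomorphisms of Every Rank and Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each profile of cylindric partitions gives an identity of Rogers--Ramanujan type.
We show that each of these identities comes from an explicit graded ring over the integers.
The partitions on the sum side are the standard monomials of the ring.
When the profile has no rotational symmetry, it is a polynomial ring
whose variables are the parts allowed on the product side.
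This solves the problem of Iima and Yoshino in every rank and level.
It also gives bijections between the two sides which only cut parts into smaller parts.
We prove that the original problem has no solution by binomials.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{secIntro}

The following objects are due to Gessel and Krattenthaler~\cite{GK}.

\begin{defn}
A \emph{profile} of \emph{rank} $r\geq 1$ and \emph{level} $\ell\geq 1$
is a sequence $c=(c_1,\ldots,c_r)$ of non-negative integers with sum $\ell$.
A \emph{cylindric partition} with profile $c$ is an $r$-tuple of partitions
$\Lambda=(\lambda^{(1)},\ldots,\lambda^{(r)})$ satisfying
\[
 \lambda^{(i)}_j\geq\lambda^{(i+1)}_{j+c_{i+1}}\qquad(1\leq i\leq r,\ j\geq 1),
\]
where the index $r+1$ is read as $1$.
\end{defn}

We write $|\Lambda|$ for the sum of the entries, $\max(\Lambda)$ for the largest entry, and
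\[
 F_c(z,q)=\sum_\Lambda z^{\max(\Lambda)}q^{|\Lambda|}.
\]
For instance, $\Lambda=((5,2,1),(4,3),(2,1))$ has profile $(2,1,1)$ and contributes $z^5q^{18}$.
As usual, $(a;q)_\infty=\prod_{j\geq0}(1-aq^j)$. Throughout the paper,
\[
 t=r+\ell,\qquad e_i=1+\sum_{m=i+1}^r(c_m+1)\quad(1\leq i\leq r).
\]
For $h\geq1$, put $a_h=1$ if $t$ divides $h$.
Otherwise, let $a_h$ be the number of $i$ such that $e_i+h$
is congruent to none of $e_1,\ldots,e_r$ modulo $t$.

\begin{theorem}[Borodin~\cite{Borodin}]
\label{thmBorodin}
$F_c(1,q)=\prod_{h\geq1}(1-q^h)^{-a_h}$.
\end{theorem}

A \emph{slice} is a cylindric partition with no entry larger than $1$.
Kur\c{s}ung\"oz and \"Omr\"uuzun Seyrek~\cite{KOS} decomposed each cylindric partition
into an unrestricted partition $\mu$ and a chain $\beta$ of slices, which they call pivots.
One may read $\beta$ as a partition into distinct labeled parts subject to difference conditions.
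We call it a \emph{pivot partition}, and write $\mathcal B_c$ for the set of these.
The definition is recalled in Section~\ref{secPrelim}.
Cancelling the generating function of $\mu$ from Theorem~\ref{thmBorodin} leaves
\begin{equation}
\label{eqRR}
 \sum_{\beta\in\mathcal B_c}q^{|\beta|}=\prod_{h\geq1}\frac{1}{(1-q^h)^{a_h-1}}.
\end{equation}
For $c=(2,1)$, this is the first Rogers--Ramanujan identity.
In rank $2$ the products are those of Andrews, Gordon and Bressoud~\cite{FW}.
In rank $r$ they are the $A_{r-1}$ Rogers--Ramanujan products~\cite{ASW,Warnaar}.
Call $c$ \emph{aperiodic} if no nontrivial cyclic rotation fixes it.
This always holds when $\gcd(r,\ell)=1$.
We will see that it is equivalent to $a_h\geq1$ for all $h$.
The right side of \eqref{eqRR} then counts partitions in which the part $h$ comes in $a_h-1$ colors.

Positive series for these products have been sought by many authors. We mention
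Andrews, Schilling and Warnaar~\cite{ASW}, Corteel and Welsh~\cite{CW},
Corteel, Dousse and Uncu~\cite{CDU}, Warnaar~\cite{Warnaar},
Chern, Nguyen, Tran and Wakhare~\cite{CNTW}, and Huang, Lau and Ono~\cite{HLO}.
Companion identities in all ranks were given by Dombos, Dousse and Jang~\cite{DDJ}.

An older question asks for a map from one side of such an identity to the other.
The bijections of Garsia and Milne~\cite{GM} and of Bressoud and Zeilberger~\cite{BZ}
use the involution principle.
The combinatorial proofs through cylindric partitions~\cite{Corteel,FW,KOS}
carry an extra unrestricted partition, which is cancelled only in the generating functions.
Iima and Yoshino~\cite[Problem 2.3]{IY} proposed an algebraic form of the question.
They asked for an ideal $I$ of $\F[x_1,x_2,\ldots]$, where $x_i$ has weight $i$,
and a monomial order such that
\begin{equation}
\label{eqIY}
 \F[x_1,x_2,\ldots]/I\cong\F[x_i: i\equiv\pm1\ (\mathrm{mod}\ 5)],
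 \qquad \mathrm{in}(I)=(x_i^2,\,x_ix_{i+1}: i\geq1).
\end{equation}
The arc algebra of Bruschek, Mourtada and Schepers~\cite{BMS} has the right initial ideal,
but it is not a polynomial ring.
Guo, Shen, Liu and Zhi~\cite{GSLZ} recently solved this problem,
which corresponds to the single profile $(2,1)$.
We solve the analogous problem for all profiles, over the integers.

Here is the ring. Encode the slice with row lengths $n_1,\ldots,n_r$ by
$J=(e_1+n_1,\ldots,e_r+n_r)$, and let $|J|=n_1+\cdots+n_r$ be its \emph{weight}.
The empty slice is $E=(e_1,\ldots,e_r)$.
Let $R$ be the polynomial ring over $\Z$ with one variable $y_J$ of weight $|J|$
for each slice $J\neq E$, and put $y_E=1$. For $\alpha\in(\Z/t\Z)^r$, set
\[
 Y_\alpha(s)=\sum_J\pm\, y_J\,s^{|J|}.
\]
The sum is over the slices $J$ whose reduction modulo $t$ is a rearrangement of $\alpha$,
and the sign is that of the rearrangement.
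The entries of a slice are distinct modulo $t$, so $Y_\alpha$ is alternating in $\alpha$.
Let $L_c$ be the ideal generated by the coefficients of the powers of $s$ in the Pl\"ucker expressions
\begin{equation}
\label{eqPlucker}
 \sum_{k=0}^r(-1)^k\,Y_{\alpha_1,\ldots,\alpha_{r-1},\gamma_k}(s)\,
 Y_{\gamma_0,\ldots,\widehat{\gamma_k},\ldots,\gamma_r}(s),
 \qquad \alpha_i,\gamma_k\in\Z/t\Z .
\end{equation}
Finally, define
\[
 \theta_h=\sum_{|J|=h}y_J,\qquad I_c=L_c+(\theta_1,\theta_2,\ldots),\qquad S_c=R/I_c.
\]

A slice $J\neq E$ is a \emph{hook} if at most one of its entries
is incongruent modulo $t$ to all entries of $E$.
There are $a_h$ hooks of weight $h$ (Lemma~\ref{lemHooks}).
For each $h$ with $a_h\geq1$, discard any one of them, and call the remaining hooks \emph{allowed}.
The allowed hooks are the colored parts on the right side of \eqref{eqRR}.
For a pivot partition $\beta$, put $y_\beta=\prod_{\Pi\in\beta}y_\Pi$.

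\begin{theorem}
\label{thmMain}
Let $c$ be any profile.
\begin{enumerate}
\item[(i)] The monomials $y_\beta$, $\beta\in\mathcal B_c$, form a $\Z$-basis of $S_c$.
Over every field, they are the standard monomials of $I_c$
for the monomial order of Section~\ref{secRemoval},
and the reduced Gr\"obner basis consists of polynomials of degree at most $3$.
\item[(ii)] If $c$ is aperiodic, then $S_c$ is the polynomial ring over $\Z$
in the variables $y_H$, where $H$ runs over the allowed hooks.
\item[(iii)] If $c$ is not aperiodic, then $S_c$ is the quotient of that polynomial ring
by a regular sequence with one element in each weight $h$ for which $a_h=0$.
\end{enumerate}
\end{theorem}

Thus the two sides of \eqref{eqRR} are two computations of one Hilbert series.
The proof does not use Theorem~\ref{thmBorodin} or any other $q$-series identity.
In case (iii) no polynomial ring can have the required Hilbert series,
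since some exponents $a_h-1$ are negative.

The meaning of the statistic $\max$ has been asked about in~\cite{KR,Warnaar}.
In our ring, it records the degree in the variables $y_J$.

\begin{theorem}
\label{thmDegree}
Let $S_c^{\leq n}$ be the span in $S_c$ of the monomials with at most $n$ factors,
and let $S_c^{\leq -1}=0$.
The $y_\beta$ with at most $n$ factors form a $\Z$-basis of $S_c^{\leq n}$. Hence
\[
 (zq;q)_\infty F_c(z,q)=\sum_{n\geq0}z^n\,
 \mathrm{Hilb}\big(S_c^{\leq n}/S_c^{\leq n-1};q\big).
\]
\end{theorem}

The next result is purely combinatorial.

\begin{theorem}
\label{thmCut}
Let $c$ be aperiodic. There is a bijection $\Phi$ from $\mathcal B_c$
to the partitions into allowed hooks with the following property.
The partition $\Phi(\beta)$ is obtained by keeping each part of $\beta$ that is an allowed hook,
and replacing each other part by allowed hooks of the same total weight.
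\end{theorem}

The bijection is extracted from a determinant, following the idea of~\cite{GSLZ}.
It is not a direct combinatorial rule, and we have not found one.
The way a part is cut may depend on the other parts, and this cannot be avoided.

\begin{prop}
\label{propNoBinomial}
There is no weight preserving bijection for the first Rogers--Ramanujan identity
that replaces each part $k$ by a partition $\phi(k)$ depending only on $k$.
Consequently, no homogeneous ideal generated by binomials satisfies \eqref{eqIY}
with a graded isomorphism.
\end{prop}

Our proof draws on two known sources.
One is the straightening law of Sottile and Sturmfels~\cite{SS} for the quantum Grassmannian
(see also~\cite{FMP}), which we quote as Theorem~\ref{thmSS}.
The other is the use of rank sums such as $\theta_h$ as parameters,
together with bases given by descents.
This goes back to Garsia~\cite{Garsia} and De Concini, Eisenbud and Procesi~\cite{DEP}.
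The point of the present paper is that, once $y_E$ is set equal to $1$,
the rank sums are also \emph{coordinates} of a polynomial ring.
So the factor $1/(q;q)_\infty$ can be removed from both sides by the same quotient.

Section~\ref{secPrelim} collects facts on slices and pivots.
In Section~\ref{secBasis}, we show that cylindric partitions index a basis
of the polynomial ring on all hooks.
Theorems~\ref{thmMain} and~\ref{thmDegree} are proven in Section~\ref{secRemoval},
and the statements on bijections in Section~\ref{secBijections}.
Section~\ref{secComments} lists some questions.

\section{Preliminaries}
\label{secPrelim}

Fix the profile $c$. An integer sequence $J=(j_1,\ldots,j_r)$ is \emph{admissible} if
\[
 j_1>j_2>\cdots>j_r>j_1-t.
\]
Admissible sequences are ordered componentwise.
We write $J\wedge K$ and $J\vee K$ for the componentwise minimum and maximum.
The row lengths of a slice are characterized by $n_i\geq0$ and $n_{i+1}\leq n_i+c_{i+1}$, read cyclically.
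So the slices are exactly the admissible $J\geq E$. Their entries are positive, because $e_r=1$.

\begin{lemma}
\label{lemBalance}
Let $m=(m_1,\ldots,m_r)$ be integers that are distinct modulo $t$.
There is a unique admissible sequence $\langle m\rangle$
with the same set of residues and the same sum as $m$.
If $K$ is admissible and $m_i\geq k_i$ for all $i$,
then $\langle m\rangle\geq K$, with equality only for $m=K$.
\end{lemma}

\begin{proof}
List the integers in the given residue classes in decreasing order.
The admissible sequences with these residues are the windows of $r$ consecutive terms.
Moving the window by one step changes its sum by $t$. This proves the first claim.

The function $N_m(x)=\sum_i\lfloor(m_i-x)/t\rfloor$ on $\Z$
depends only on the residues and the sum of $m$.
Extend an admissible $J$ to all indices by $j_{i+r}=j_i-t$. Then
\[
 N_J(x)+r=\max\{i\in\Z: j_i\geq x\}.
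\]
Indeed, both sides equal $r$ at $x=j_r$.
On passing from $x$ to $x+1$, both drop by one if $x$ is congruent to some $j_i$,
and both are unchanged otherwise.
Now take $J=\langle m\rangle$. We have $N_J=N_m\geq N_K$, and $x=k_i$ gives $j_i\geq k_i$.
If $J=K$, comparing sums gives $m=K$.
\end{proof}

\begin{lemma}
\label{lemHooks}
There are $a_h$ hooks of weight $h$.
All $a_h$ are positive if and only if $c$ is aperiodic.
\end{lemma}

\begin{proof}
If $t\mid h$, a hook of weight $h$ must have the same residues as $E$.
If $t\nmid h$, its residues come from those of $E$ by replacing one $e_i$ with $e_i+h$,
and this must be a new residue.
By Lemma~\ref{lemBalance}, each such set of residues belongs to exactly one slice of weight $h$,
namely $\langle e_1,\ldots,e_i+h,\ldots,e_r\rangle$.

Next, $a_h=0$ means that $t\nmid h$ and that adding $h$ preserves the set $\{e_i:i\in\Z\}$.
This says that $e_{i-m}=e_i+h$ for all $i$ and some $m$ not divisible by $r$.
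The gaps $e_{i-1}-e_i$ are the numbers $c_i+1$, repeated cyclically.
So such an $h$ exists if and only if a nontrivial rotation fixes $c$.
\end{proof}

We next recall pivots. A \emph{box} is a position $(i,j)$ with $1\leq i\leq r$ and $j\geq1$.
Its \emph{column} is $j+c_{i+1}+\cdots+c_r$.
Label the boxes $1,2,3,\ldots$ by increasing column, and by increasing $i$ within a column.
We identify a slice with its set of boxes, so that $\leq$ becomes inclusion.
Slices are closed under union and intersection.
In each inequality defining a cylindric partition, the larger entry sits in the box with the smaller label.
Therefore the boxes $1,\ldots,h$ form a slice for every $h$.
We write $\infty$ for the set of all boxes.

\begin{defn}
\label{defPivot}
Let $E=K_0<K_1<\cdots<K_n<K_{n+1}=\infty$, where $K_1,\ldots,K_n$ are slices.
For $1\leq p\leq n$, the slice $K_p$ is a \emph{pivot} of this chain if some box of $K_{p+1}\setminus K_p$
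has a smaller label than some box of $K_p\setminus K_{p-1}$.
The chain $\beta=(K_1,\ldots,K_n)$ is a \emph{pivot partition} if all its members are pivots.
Its weight is $|\beta|=\sum_p|K_p|$.
\end{defn}

This agrees with~\cite{KOS}, where the first box is required to be strictly to the left of the second.
The reason is that a box outside $K_p$ cannot lie above a box of $K_p$ in the same column.

A cylindric partition $\Lambda$ is determined by the slices formed by its entries $\geq v$,
for $v=1,\ldots,\max(\Lambda)$.
In this way, cylindric partitions correspond to multichains $K_1\leq\cdots\leq K_n$
of nonempty slices, with $n=\max(\Lambda)$ and $\sum_p|K_p|=|\Lambda|$.
We include a short proof of the decomposition, in the language of $P$-partitions~\cite{Stanley}.

\begin{lemma}[\cite{KOS}]
\label{lemKOS}
Cylindric partitions $\Lambda$ with profile $c$ correspond bijectively to pairs $(\mu,\beta)$,
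where $\mu$ is a partition and $\beta\in\mathcal B_c$.
Here $|\Lambda|=|\mu|+|\beta|$, and $\max(\Lambda)$ is the total number of parts of $\mu$ and $\beta$.
\end{lemma}

\begin{proof}
Form the \emph{word} of a multichain by listing the labels of
$K_1\setminus E$, $K_2\setminus K_1$, \ldots, $\infty\setminus K_n$ in turn, each set in increasing order.
A finite initial segment of the word has the form $K_p\cup(K_{p+1}\cap\{1,\ldots,h\})$, so it is a slice.
Let $\beta$ be the chain of initial segments that end at descents.
The word increases between descents, so $\beta$ has the same word.
Hence $\beta$ is a pivot partition.
Conversely, each pivot partition is recovered in this way from its own word.

A multichain has the word of $\beta$ if and only if it consists of nonempty initial segments
of that word and contains every member of $\beta$.
There is one initial segment of each weight.
So the remaining members are described by an arbitrary partition $\mu$.
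\end{proof}

The example $((5,2,1),(4,3),(2,1))$ has slices of weights $1,2,3,5,7$, and its word is
\[
 4\mid 2\mid 5\mid 1\ 7\mid 3\ 10\mid 6\ 8\ 9\ 11\ \cdots .
\]
The pivots have weights $1,3,5,7$, and $\mu=(2)$.

\section{Cylindric partitions as a basis of a polynomial ring}
\label{secBasis}

In this section we impose only the Pl\"ucker relations. Put $O_c=R/L_c$.

\begin{prop}
\label{propHooks}
$O_c$ is the polynomial ring over $\Z$ in the $y_H$, where $H$ runs over all hooks.
If the slice $J\neq E$ is not a hook, then $y_J$ equals in $O_c$
a polynomial of weight $|J|$ in these variables, each term of which has at least two factors.
\end{prop}

\begin{proof}
We also write $E$ for its reduction modulo $t$.
Let $E[i,\rho]$ be this sequence with its $i$th entry replaced by $\rho\in\Z/t\Z$.
Let $Z$ be the subring of $R$ generated by the hook variables.
The series $D=Y_E$ and $Y_{E[i,\rho]}$ lie in $Z[[s]]$.
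Moreover, $D$ is a series in $s^t$ with constant term $1$. Put
\[
 G_{i,\rho}=Y_{E[i,\rho]}/D,\qquad
 Y'_\alpha=D\,\det(G_{i,\alpha_k})_{1\leq i,k\leq r}.
\]
Since $G_{i,e_k}=\delta_{ik}$, we have $Y'_\alpha=Y_\alpha$
whenever $\alpha$ has at most one entry outside $E$.

We claim that $L_c$ is generated by the coefficients of the series $Y_\alpha-Y'_\alpha$.
The $Y'_\alpha$ are the maximal minors of a matrix, so they satisfy the Pl\"ucker relations.
Thus $L_c$ lies in the ideal generated by those coefficients.
Conversely, let $\alpha$ have at least two entries outside $E$, one of which we may take to be $\alpha_r$.
The relation \eqref{eqPlucker} with $\gamma=(\alpha_r,e_1,\ldots,e_r)$
expresses $DY_\alpha$ modulo $L_c$ through series whose indices have fewer entries outside $E$.
The same recursion holds for $Y'$, and $D$ is invertible.
By induction, $Y_\alpha\equiv Y'_\alpha$ modulo $L_c$. This proves the claim.

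The series $G_{i,\rho}$ and $DG_{i,\rho}$ contain only powers $s^{m-e_i}$ with $m\geq e_i$ and $m\equiv\rho$.
Absorb $D$ in the first row of the determinant and expand.
By Lemma~\ref{lemBalance}, $s^n$ can occur in $Y'_\alpha$
only if there is a slice of weight $n$ with the residues of $\alpha$.
So $L_c$ is generated by elements $y_J-p_J$ with $p_J\in Z$,
one for each slice $J\neq E$ that is not a hook. Hence $O_c\cong Z$.

In each of our series, the coefficient of $s^n$ has weight $n$, so $p_J$ has weight $|J|$.
If $\rho$ is outside $E$, then $G_{i,\rho}$ has no constant term.
The determinant defining $p_J$ has at least two such columns, which gives the last assertion.
\end{proof}

Let $\F$ be a field, and let $b_{ij}$ $(1\leq i\leq r,\ j\geq1)$ be indeterminates.
For $\rho\in\Z/t\Z$, put $A_{i,\rho}(s)=\sum_{j\equiv\rho}b_{ij}s^j$. For admissible $J$, put
\begin{equation}
\label{eqP}
 P_J=[s^{j_1+\cdots+j_r}]\det(A_{i,j_k})_{1\leq i,k\leq r}
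 =\sum_{\langle m\rangle=J}\pm\, b_{1,m_1}\cdots b_{r,m_r}.
\end{equation}

\begin{theorem}[Sottile and Sturmfels {\cite[Theorem 2]{SS}}]
\label{thmSS}
Let $J$ and $K$ be incomparable admissible sequences of positive integers.
Then $P_JP_K$ is an $\F$-linear combination of products $P_UP_V$,
where $U$ and $V$ are admissible, $U\leq J\wedge K$ and $V\geq J\vee K$.
\end{theorem}

To compare with~\cite{SS}, take $p=r$ and $m=\ell$ there.
Their matrix $\mathcal M$ is given by $A_{i,\rho}(s)=s^\rho\mathcal M_{i,\rho}(s^t)$ for $1\leq\rho\leq t$.
Their $\varphi(\alpha^{(a)})$ is $\pm P_J$,
where $J$ is the reverse of the sequence $J(\alpha^{(a)})$ in~\cite[Section 2]{SS}.
They bound the degrees of the entries of $\mathcal M$, and we take this bound large.
Giving $b_{ij}$ weight $j$ shows that we may keep only the terms
in which the entries of $U$ and $V$ have the same total as those of $J$ and $K$.

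For a monomial $M=y_{K_1}\cdots y_{K_n}$, let
\[
 |M|=\sum_p|K_p|,\qquad \sigma(M)=\sum_p|K_p|^2.
\]
For a cylindric partition $\Lambda$, let $y_\Lambda$ be the product of the variables of its slices,
taken with multiplicity.

\begin{prop}
\label{propStraight}
The following hold in $O_c\otimes\F$.
\begin{enumerate}
\item[(i)] A monomial $M$ with two incomparable factors is a linear combination of monomials
of the same weight, with no more factors than $M$, and with larger $\sigma$.
\item[(ii)] The monomials $y_\Lambda$ form a basis.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Specialize $A_{i,\rho}$ to $s^{e_i}G_{i,\rho}$, with the first row multiplied by $D$.
By the proof of Proposition~\ref{propHooks}, $P_U$ goes to $y_U$ if $U$ is a slice, and to $0$ otherwise.
So for incomparable slices $J$ and $K$, Theorem~\ref{thmSS} writes $y_Jy_K$
in terms of products $y_Uy_V$ with
\[
 |U|+|V|=|J|+|K|,\qquad |U|\leq|J\wedge K|<\min(|J|,|K|).
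\]
These conditions give $|U|^2+|V|^2>|J|^2+|K|^2$. If $U=E$, the factor $y_U=1$ disappears.

(ii) There are finitely many monomials of each weight, so (i) shows that the $y_\Lambda$ span.
For independence we use Hodge's argument of restriction to Schubert varieties.
Given a slice $K$, let $T_K$ be the polynomial ring obtained from $\F[b_{ij}]$
by setting $b_{ij}=0$ for $j<k_i$. By \eqref{eqP} and Lemma~\ref{lemBalance}, in $T_K$ we have
\begin{equation}
\label{eqVanish}
 P_J=0\ \text{ unless } J\geq K,\qquad P_K=b_{1,k_1}\cdots b_{r,k_r}\neq0.
\end{equation}

We claim that, for each $K$ and $n$, the products $P_{K_1}\cdots P_{K_n}$
with $K\leq K_1\leq\cdots\leq K_n$ are linearly independent in $T_K$.
This is clear for $n=0$.
Suppose that there is a nontrivial relation with $n\geq1$,
and let $K'$ be maximal among the slices $K_1$ that occur in it.
Pass to the quotient $T_{K'}$ of $T_K$.
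By \eqref{eqVanish}, only the terms with $K_1=K'$ remain.
Cancelling $P_{K'}$ in the domain $T_{K'}$ gives a nontrivial relation of length $n-1$.
The claim follows by induction.

By \eqref{eqVanish}, the assignment $y_J\mapsto P_J/P_E\in T_E[P_E^{-1}]$ sends $Y_\alpha$ to
\[
 s^{-(e_1+\cdots+e_r)}P_E^{-1}\det(A_{i,\alpha_k}).
\]
These series satisfy the Pl\"ucker relations, so we get a homomorphism on $O_c\otimes\F$.
Apply it to a linear relation among the $y_\Lambda$, and multiply by a large power $P_E^n$.
This pads each multichain to length $n$ with copies of $E$.
Distinct multichains stay distinct, so the relation is trivial by the claim.
\end{proof}

Comparing Hilbert series in Propositions~\ref{propHooks} and~\ref{propStraight}
recovers Theorem~\ref{thmBorodin}.

\section{Removal of the unrestricted partition}
\label{secRemoval}

Before the general proof, we show what the ring looks like for $c=(2,1)$.
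Here $t=5$ and $E=(3,1)$.
In each weight $k\geq1$ there is one slice with $j_1-j_2\geq3$ and one with $j_1-j_2\leq2$.
Call the variable of the first one $u_k$. The variable of the second equals $-u_k$ in $S_c$.
Let $\rho+\rho'\equiv k+4$ and $\rho-\rho'\equiv 1$ or $2$ modulo $5$.
The coefficient of $s^k$ in $Y_{\rho,\rho'}$ is then $-u_k$ for $k\geq1$.
For $k=0$ it is $0$ or $1$, respectively.
The relations \eqref{eqPlucker} become
\begin{equation}
\label{eqExample}
 \sum_{\substack{i+j=n\\ i,j\geq1}}\psi(i-j)\,u_iu_j=
 \begin{cases}0,& n\equiv\pm1\pmod5,\\ u_n,&\text{otherwise,}\end{cases}
\end{equation}
where $\psi$ takes the values $1,-1,1,0,0$ at the residues $0,1,2,3,4$. The second case gives
\[
 u_2=u_1^2,\quad u_3=-u_1^3,\quad u_5=u_1u_4+u_1^5,\quad
 u_7=2u_1u_6+2u_1^3u_4+u_1^7,\quad\ldots
\]
Theorem~\ref{thmMain}(ii) says that the first case of \eqref{eqExample} then holds identically.
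The pivot partitions are the partitions with differences at least $2$~\cite{KOS},
and Theorem~\ref{thmMain}(i) says that their monomials are a basis of $\Z[u_1,u_4,u_6,u_9,\ldots]$.
In weight $7$, for instance, these monomials are
$u_7$, $u_6u_1$ and $u_5u_2=u_1^3u_4+u_1^7$.

We return to an arbitrary profile.
Let $w(K)$ be the sum of the labels of the boxes of $K$,
and let $w(M)$ be the sum of $w$ over the factors of a monomial $M$.
Declare $M\succ M'$ if
\[
 \big(|M|,\,-\sigma(M),\,-w(M)\big)
\]
is lexicographically larger than the same triple for $M'$.
Break ties by any fixed lexicographic order on monomials.
The order is compatible with multiplication.
It is a well-ordering, because each weight has finitely many monomials.

\begin{lemma}
\label{lemRewrite}
Let $M$ be a monomial that is not of the form $y_\beta$ with $\beta\in\mathcal B_c$.
In $O_c\otimes\F$, either $M=X$ or $M=\theta_hM'+X$.
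Here $h\geq1$, $M'$ is a monomial of weight $|M|-h$,
and $X$ is a linear combination of monomials $\prec M$
of the same weight as $M$ and with no more factors.
\end{lemma}

\begin{proof}
If $M$ has two incomparable factors, use Proposition~\ref{propStraight}(i).
Otherwise, write $M=y_{K_1}\cdots y_{K_n}$ with
\[
 E=K_0<K_1\leq\cdots\leq K_n<K_{n+1}=\infty.
\]
Either a slice is repeated, or the slices are distinct and one of them is not a pivot.
In both cases there is a $p$ with $1\leq p\leq n$ such that no box of $K_{p+1}\setminus K_p$
has a smaller label than a box of $K_p\setminus K_{p-1}$.
Put $h=|K_p|$ and $M'=M/y_{K_p}$. Then
\[
 M=\theta_hM'-\sum_{|K|=h,\ K\neq K_p}y_KM'.
\]
Each monomial in the sum has the same weight, the same $\sigma$, and the same number of factors as $M$.

Suppose that $K$ is comparable with both $K_{p-1}$ and $K_{p+1}$.
Comparing weights gives $K_{p-1}\leq K\leq K_{p+1}$.
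Thus $K\setminus K_{p-1}$ and $K_p\setminus K_{p-1}$
are different subsets of $K_{p+1}\setminus K_{p-1}$ of the same size.
By the choice of $p$, the latter consists of the smallest labels available.
So $w(K)>w(K_p)$, and $y_KM'\prec M$.

In the remaining case, $K$ is incomparable with $K_{p-1}$ or $K_{p+1}$.
That neighbor is neither $E$ nor $\infty$, so it is a factor of $M'$.
Proposition~\ref{propStraight}(i) replaces $y_KM'$ by monomials with larger $\sigma$
and no more factors. These are again $\prec M$.
\end{proof}

For a partition $\mu$, put $\theta_\mu=\theta_{\mu_1}\theta_{\mu_2}\cdots$.
The next statement turns the decomposition of~\cite{KOS} into a factorization of basis elements.

\begin{prop}
\label{propFree}
The products $\theta_\mu y_\beta$, where $\mu$ is a partition and $\beta\in\mathcal B_c$,
form a $\Z$-basis of $O_c$.
\end{prop}

\begin{proof}
By Lemma~\ref{lemRewrite} and induction along $\prec$, these products span $O_c\otimes\F$.
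By Lemma~\ref{lemKOS}, the number of them of weight $n$
is the number of cylindric partitions of $n$.
By Proposition~\ref{propStraight}(ii), this is the dimension of $O_c\otimes\F$ in weight $n$.
So they form a basis over every field $\F$.

By Proposition~\ref{propHooks}, the part of $O_c$ of weight $n$ is a free abelian group of finite rank.
Expanding our products in a basis of it gives a square integer matrix
that is invertible modulo every prime. Its determinant is therefore $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
(i) By Proposition~\ref{propFree}, the ideal $(\theta_1,\theta_2,\ldots)$ of $O_c$
is spanned by the $\theta_\mu y_\beta$ with $\mu$ nonempty.
So the $y_\beta$ form a $\Z$-basis of $S_c$.

Now work over a field.
By Lemma~\ref{lemRewrite}, every monomial other than the $y_\beta$
is the leading monomial of an element of $I_c$.
So the standard monomials are among the $y_\beta$.
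Both families are bases of the quotient, and hence they coincide.

A nonstandard monomial is divisible by a nonstandard monomial with at most three factors.
One may take an incomparable pair, or else $y_{K_{p-1}}y_{K_p}y_{K_{p+1}}$
with $p$ as in Lemma~\ref{lemRewrite}, where factors indexed by $E$ or $\infty$ are omitted.
Rewriting by that lemma never increases the number of factors.
So each element of the reduced Gr\"obner basis has degree at most $3$.

(ii) and (iii). By Proposition~\ref{propHooks}, in $O_c$ we have
\[
 \theta_h=\sum_{H\text{ a hook},\ |H|=h}y_H
 +(\text{a polynomial in hook variables of weight less than } h).
\]
For each $h$ with $a_h\geq1$, replace the discarded hook variable of weight $h$ by $\theta_h$.
By induction on $h$, this change of variables is invertible over $\Z$.
Hence $O_c$ is the polynomial ring in the allowed $y_H$ and the $\theta_h$ with $a_h\geq1$.

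If $c$ is aperiodic, all $\theta_h$ are among these variables by Lemma~\ref{lemHooks}, and (ii) follows.
Otherwise, it remains to divide by the $\theta_h$ with $a_h=0$.
By Proposition~\ref{propFree}, the $\theta_h$ are algebraically independent
and $O_c$ is free over $\Z[\theta_1,\theta_2,\ldots]$.
After the $\theta_h$ with $a_h\geq1$ are set to zero,
the quotient is free over the polynomial ring in the remaining $\theta_h$.
So these form a regular sequence, which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmDegree}]
Take a monomial with at most $n$ factors.
By Lemma~\ref{lemRewrite} with $\F=\mathbb Q$,
its expansion in the basis $y_\beta$ involves only $\beta$ with at most $n$ parts.
By Theorem~\ref{thmMain}(i), the coefficients are integers.
This proves the first assertion. The formula then follows from Lemma~\ref{lemKOS}.
\end{proof}

As an example in rank $3$, let $c=(2,1,1)$. Then $t=7$, $E=(5,3,1)$, and the product in \eqref{eqRR} is
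\[
 \frac1{(q;q^7)_\infty^2\,(q^3;q^7)_\infty\,(q^4;q^7)_\infty\,(q^6;q^7)_\infty^2},
\]
one of the products of~\cite{ASW}.
There are three slices of weight $1$, and their variables satisfy $v_1+v_2+v_3=0$ in $S_c$.
The slices of weight $2$ have row lengths $(1,1,0)$, $(1,0,1)$, $(0,1,1)$ and $(2,0,0)$.
Their variables equal
\[
 v_1v_2,\qquad v_1v_3,\qquad v_2v_3,\qquad -(v_1v_2+v_1v_3+v_2v_3).
\]
All but the third slice are pivots.
The three corresponding polynomials are a basis of the quadratic forms in $\Z[v_1,v_2]$.

\section{Bijections between the two sides}
\label{secBijections}

\begin{proof}[Proof of Theorem~\ref{thmCut}]
Fix the weight $n$.
For a partition $\pi$ into allowed hooks, let $y_\pi$ be the corresponding monomial.
By Theorem~\ref{thmMain}, there is a square integer matrix $(C_{\beta\pi})$ of determinant $\pm1$ such that
\[
 y_\beta=\sum_{|\pi|=n}C_{\beta\pi}\,y_\pi\qquad(\beta\in\mathcal B_c,\ |\beta|=n).
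\]
Some term in the expansion of the determinant is nonzero.
It gives a bijection $\Phi$ with $C_{\beta,\Phi(\beta)}\neq0$ for all $\beta$.

Each factor $y_\Pi$ of $y_\beta$ is a polynomial of weight $|\Pi|$ in the allowed variables.
A monomial that occurs in the product is obtained by choosing one monomial from each factor.
Therefore $\Phi(\beta)$ is a union of partitions, one of weight $|\Pi|$ for each part $\Pi$ of $\beta$.
If $\Pi$ is an allowed hook, the only choice is $y_\Pi$ itself.
\end{proof}

Cutting cannot reduce the number of parts or enlarge the largest part. This gives the following.

\begin{cor}
Let $c$ be aperiodic and let $m,n\geq0$.
Among partitions of weight $n$ with at most $m$ parts,
there are at least as many pivot partitions as partitions into allowed hooks.
Among those with all parts of weight at most $m$, there are at most as many.
\end{cor}

\begin{proof}[Proof of Proposition~\ref{propNoBinomial}]
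Suppose that $\phi$ induces a bijection from the partitions with differences at least $2$
to the partitions into parts $\equiv\pm1\pmod5$.
Then $\phi(k)$ must be the one partition of $k$ on the product side
that is not the image of a partition with two or more parts.
Writing multiplicities as exponents, we find in turn
\[
\begin{array}{c|cccccccccc}
 k&1&2&3&4&5&6&7&8&9&10\\ \hline
 \phi(k)&1&1^2&1^3&4&1^5&6&4\,1^3&4^2&9&1^{10}
\end{array}
\]
But then $10+4$ and $7+5+2$ both go to $4\,1^{10}$, a contradiction.

Now let $I$ be a homogeneous binomial ideal satisfying \eqref{eqIY}.
The quotient has an indecomposable element in each weight $i\equiv\pm1\pmod 5$,
and modulo products this element must be a multiple of $x_i$.
So these $x_i$ generate the quotient freely.
In each weight, $I$ is spanned by elements with at most two terms.
The quotient is therefore a direct sum of lines, and every monomial lies on one of them.
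The monomials in the free generators form a basis, so exactly one of them lies on each line.
Each $x_k$ is a standard monomial, so it is nonzero in the quotient.
It is thus a nonzero multiple of a monomial in the free generators, which defines a partition $\phi(k)$.
Since the standard monomials also form a basis, $\phi$ induces a bijection of the kind just excluded.
\end{proof}

\section{Some comments and future work}
\label{secComments}

The main remaining problem is to describe one of the bijections of Theorem~\ref{thmCut} by a direct rule.
The construction leaves some freedom that may help.
Over a field, the proofs work equally well for $\theta_h=\sum_{|J|=h}\epsilon_Jy_J$
with arbitrary nonzero $\epsilon_J$.
One could let the $\epsilon_J$ degenerate and look for a dominant term in $\det(C_{\beta\pi})$.

By Theorem~\ref{thmDegree}, the series $[z^n]\,(zq;q)_\infty F_c(z,q)$ studied in~\cite{CDU,HLO,Warnaar}
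is the Hilbert series of $S_c^{\leq n}/S_c^{\leq n-1}$.
It would be interesting to find a finer filtration
whose layers are the individual terms of the multisums in~\cite{CNTW,HLO}.

For coprime rank and level, the Hilbert series of $S_c$ is a character of a $W$-algebra~\cite{FW}.
We have not constructed an action of that algebra on $S_c$ or on a deformation of it.
Such an action might carry both of our bases over to the module.

\begin{thebibliography}{99}

\bibitem{ASW} G.~E. Andrews, A. Schilling and S.~O. Warnaar,
An $A_2$ Bailey lemma and Rogers--Ramanujan-type identities,
\emph{J. Amer. Math. Soc.} {\bf 12}:677--702, (1999).

\bibitem{Borodin} A. Borodin,
Periodic Schur process and cylindric partitions,
\emph{Duke Math. J.} {\bf 140}:391--468, (2007).

\bibitem{BZ} D.~M. Bressoud and D. Zeilberger,
A short Rogers--Ramanujan bijection,
\emph{Discrete Math.} {\bf 38}:313--315, (1982).

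\bibitem{BMS} C. Bruschek, H. Mourtada and J. Schepers,
Arc spaces and the Rogers--Ramanujan identities,
\emph{Ramanujan J.} {\bf 30}:9--38, (2013).

\bibitem{CNTW} S. Chern, T. Nguyen, C. Tran and T. Wakhare,
The bivariate generating function for cylindric partitions of rank three,
arXiv:2610.40079, (2026).

\bibitem{Corteel} S. Corteel,
Rogers--Ramanujan identities and the Robinson--Schensted--Knuth correspondence,
\emph{Proc. Amer. Math. Soc.} {\bf 145}:2011--2022, (2017).

\bibitem{CDU} S. Corteel, J. Dousse and A.~K. Uncu,
Cylindric partitions and some new $A_2$ Rogers--Ramanujan identities,
\emph{Proc. Amer. Math. Soc.} {\bf 150}:481--497, (2022).

\bibitem{CW} S. Corteel and T. Welsh,
The $A_2$ Rogers--Ramanujan identities revisited,
\emph{Ann. Comb.} {\bf 23}:683--694, (2019).

\bibitem{DEP} C. De Concini, D. Eisenbud and C. Procesi,
\emph{Hodge algebras}, Ast\'erisque {\bf 91}, (1982).

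\bibitem{DDJ} B. Dombos, J. Dousse and J. Jang,
Grounded partitions of type $A_n^{(1)}$ at level $\ell$, Andrews--Gordon type identities and cylindric partitions,
arXiv:2612.18559, (2026).

\bibitem{FMP} E. Feigin, I. Makhlin and A. Popkovich,
Beyond the Sottile--Sturmfels degeneration of a semi-infinite Grassmannian,
arXiv:2110.07397, (2021).

\bibitem{FW} O. Foda and T.~A. Welsh,
Cylindric partitions, $W_r$ characters and the Andrews--Gordon--Bressoud identities,
\emph{J. Phys. A} {\bf 49}:164004, (2016).

\bibitem{Garsia} A.~M. Garsia,
Combinatorial methods in the theory of Cohen--Macaulay rings,
\emph{Adv. Math.} {\bf 38}:229--266, (1980).

\bibitem{GM} A.~M. Garsia and S.~C. Milne,
A Rogers--Ramanujan bijection,
\emph{J. Combin. Theory Ser. A} {\bf 31}:289--339, (1981).

\bibitem{GK} I.~M. Gessel and C. Krattenthaler,
Cylindric partitions,
\emph{Trans. Amer. Math. Soc.} {\bf 349}:429--479, (1997).

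\bibitem{GSLZ} J. Guo, H. Shen, J. Liu and L. Zhi,
A solution to Iima--Yoshino Problem 2.3,
arXiv:2609.06477, (2026).

\bibitem{HLO} Y. Huang, K. Lau and K. Ono,
Rogers--Ramanujan identities from the geometry of $X^a=Y^b$,
arXiv:2609.20567, (2026).

\bibitem{IY} K. Iima and Y. Yoshino,
Gr\"obner bases for the polynomial ring with infinite variables and their applications,
\emph{Comm. Algebra} {\bf 37}:3424--3437, (2009).

\bibitem{KR} S. Kanade and M.~C. Russell,
Tight cylindric partitions,
arXiv:2508.15113, (2025).

\bibitem{KOS} K. Kur\c{s}ung\"oz and H. \"Omr\"uuzun Seyrek,
A decomposition of cylindric partitions and cylindric partitions into distinct parts,
arXiv:2308.14514, (2023).

\bibitem{SS} F. Sottile and B. Sturmfels,
A sagbi basis for the quantum Grassmannian,
\emph{J. Pure Appl. Algebra} {\bf 158}:347--366, (2001); arXiv:math/9908016.

\bibitem{Stanley} R.~P. Stanley,
\emph{Ordered structures and partitions},
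Mem. Amer. Math. Soc. {\bf 119}, (1972).

\bibitem{Warnaar} S.~O. Warnaar,
The $A_2$ Andrews--Gordon identities and cylindric partitions,
\emph{Trans. Amer. Math. Soc. Ser. B} {\bf 10}:715--765, (2023).

\end{thebibliography}

\end{document}
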